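# Maximality of the universal consistent truncations on Nearly-Kähler and Calabi-Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the universal consistent truncations of IIA supergravity of arXiv:2002.09359 can be enlarged by finitely many further modes, massless or massive. The uplift may be warped and may depend on the scalars in an arbitrary nonlinear way. Neither supersymmetry nor a reduction of the structure group is assumed. On a compact Nearly-Kähler six-manifold, a larger truncation can exist only if the universal cover is the homogeneous $\mathbb{CP}^3$, $\mathbb F^{1,2}$ or $S^3\times S^3$, and on these three spaces one does exist. On a Calabi-Yau threefold with holonomy $SU(3)$ and non-zero background fluxes there is none. The proof turns consistency into closure conditions on a finite system of tensors, and then finds all the manifolds that carry such a system.

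## 1. Introduction

A lower-dimensional theory is called a consistent truncation (CT) of a higher-dimensional one when every one of its solutions can be lifted. The standard constructions keep the singlets of a group. This can be a transitive symmetry group of the internal space [5, 6], or the group of a generalised $G$-structure with constant singlet intrinsic torsion [7]. Such constructions give sufficient conditions for consistency. They do not say whether a given CT is as large as it could be.

On Nearly-Kähler (NK) six-manifolds, a universal reduction of massive IIA was obtained in [4] and proved consistent in [1, 2]. It contains the bosonic fields of the gravity multiplet, one vector multiplet and one hypermultiplet. On the cosets $\mathbb{CP}^3$ and $\mathbb F^{1,2}$ it can be enlarged [5]. No enlargement is known on the inhomogeneous manifolds of [11].

On Calabi-Yau (CY) threefolds, the corresponding CT with background fluxes was constructed in [1, 3]. The fermionic completion of the pure supergravity sector was given more recently in [8]. The remaining CY moduli have long been expected to source massive modes [10], and [1] leaves open whether its action for $h^{2,1}\geq1$ is a CT. The recent classification [9] lists the 4d theories compatible with generalised structure groups, but does not decide which manifolds realise them.

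Here we settle the question of enlargement for a broad class of Kaluza-Klein ansätze. Section 2 defines the class and states the result. Section 3 derives from the 10d equations a set of closure conditions on the retained modes. Conditions of this kind are usually postulated [12], whereas here they are shown to be necessary. Section 4 solves them. Section 5 discusses the consequences and the limits of the result. Our conventions and the theorems we quote are collected in the appendices.

## 2. Finite truncations

Let $Y$ be a compact connected six-manifold with an $SU(3)$-structure obeying
$$dJ=3w\,\mathrm{Re}\,\Omega,\qquad d\Omega=-2iw\,J\wedge J .\tag{2.1}$$
We consider two cases.

- **NK:** $w=1$, so that $R_{mn}=5g_{mn}$. The Romans mass $m$ is arbitrary.
- **CY:** $w=0$, the holonomy is $SU(3)$, and $m=0$. The fluxes $b_0,c_0$ of [1] are both non-zero.

Fermionic condensates are set to zero throughout.

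We need only the following features of the universal truncations [1]. Their scalar manifold $U$ has coordinates $\phi,A,\chi,\xi,\xi'$. The first two are the dilaton and the overall scale of the metric. The other three shift the NS two-form along $J$ and the RR three-form along $\mathrm{Im}\,\Omega$ and $\mathrm{Re}\,\Omega$. Two vectors and a two-form give $y$-independent components $F_{\mu\nu}$ and $H_{\mu\nu\rho}$, and a component $G_{\mu\nu mn}\propto J_{mn}$. The purely internal fluxes are
$$F=k_2J,\qquad H=\mathrm{Re}(k_3\Omega),\qquad G=k_4J\wedge J .\tag{2.2}$$
In the NK case $k_3\propto\chi$ and $k_4\propto m\chi^2+\xi$. In the CY case $k_3\propto b_0^*$ and $k_4\propto c_0$. In both cases we can therefore choose a base point of $U$ with $A=0$ and $k_3k_4\neq0$.

By a *finite truncation* we mean a two-derivative 4d theory together with an uplift of the following form. The theory contains an Einstein-frame metric, scalars $\sigma^i$ on a connected finite-dimensional Riemannian manifold $N$, and finitely many vectors and two-forms. Denote the field strengths by $D\sigma^i,\mathcal F^I,\mathcal H^\Lambda$. As usual, their values at one spacetime point are free data of local solutions, as are $\sigma^i$ and the traceless part of $\nabla_{(\mu}D_{\nu)}\sigma^i$. The metric and dilaton are
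$$\begin{aligned}ds^2&=e^{2\Delta(\sigma,y)}g_{\mu\nu}dx^\mu dx^\nu+g_{mn}(\sigma,y)Dy^mDy^n,\\ Dy^m&=dy^m+A^IK_I^m(\sigma,y),\qquad \phi=\phi(\sigma,y).\end{aligned}\tag{2.3}$$
In the coframe $(dx,Dy)$, the parts of $F,H,G$ with $0,1,2,3,4$ legs along $dx$ are linear combinations of, respectively,
$$1;\qquad D\sigma^i;\qquad \mathcal F^I,\ \star\mathcal F^I;\qquad\mathcal H^\Lambda;\qquad \mathrm{vol}_4 .\tag{2.4}$$
The coefficients are arbitrary smooth $\sigma$-dependent forms on $Y$. The $K_I$ need not be Killing.

The truncation is *consistent* if every local 4d solution lifts. It *contains* the universal truncation if it reduces to it on a submanifold $U\subset N$ when the remaining field strengths vanish.

> **Theorem 1.** A consistent finite truncation containing the universal one coincides with it, unless $Y$ is NK and its universal cover is the homogeneous $\mathbb{CP}^3$, $\mathbb F^{1,2}$ or $S^3\times S^3$. On $\mathbb{CP}^3$ and $\mathbb F^{1,2}$, all retained modes are left-invariant.

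All three exceptions occur. For the first two this is shown in [5]. For the third one can use the group-manifold reduction [6] on $SU(2)\times SU(2)$, for which $J$ and $\Omega$ are left-invariant.

## 3. Consistency conditions

### 3.1 The scalar manifold

Consider a spacetime point at which $\mathcal F=\mathcal H=0$, in a gauge where the $A^I$ and their first derivatives vanish at that point. A tangent vector $X$ of $N$ determines a symmetric tensor $h=\partial_Xg$, a function $\partial_X\phi$, and forms $X_1,X_2,X_3$ on $Y$. These forms are the coefficients of $D\sigma$ in $F,H,G$.

The Bianchi identities with two external legs say that, locally on $N$ and up to conventional signs,
$$X_1=\partial_XC_1,\qquad X_2=\partial_XB,\qquad X_3=\partial_XC_3-X_2\wedge C_1 .$$
Each $y\in Y$ thus defines a local map $q_y$ from $N$ to the space $\mathcal S$ of values of $(g,\phi,C_1,B,C_3)$ at $y$. The 10d kinetic terms give $\mathcal S$ the metric
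$$\begin{aligned}\mathcal G(X,X)={}&\tfrac14\mathrm{tr}\big[(g^{-1}h)^2\big]+\tfrac18(\mathrm{tr}\,g^{-1}h)^2+\tfrac12(\partial_X\phi)^2\\&+\tfrac12e^{3\phi/2}|X_1|^2+\tfrac12e^{-\phi}|X_2|^2+\tfrac12e^{\phi/2}|X_3|^2 .\end{aligned}\tag{3.1}$$

Set $\rho=e^{2\Delta}\sqrt{\det g_{mn}}$. In the traceless external Einstein equation, second derivatives of $\sigma$ occur only through $\nabla_\mu\partial_\nu\ln\rho$. They are free data, so $\rho$ is independent of $\sigma$. The equation then equates the traceless parts of $R_{\mu\nu}$ and $\mathcal G(\partial_\mu q_y,\partial_\nu q_y)$. Comparing with the 4d Einstein equation, every $q_y$ is an isometric immersion.

The 10d equations with only internal free indices now take the form
$$\nabla^\mu\partial_\mu q_y+\Gamma(\partial^\mu q_y,\partial_\mu q_y)=\mathcal R ,\tag{3.2}$$
where $\Gamma$ is the connection of $\mathcal G$ and $\mathcal R$ collects the terms without 4d derivatives. Eliminate $\nabla^2\sigma$ with the 4d equations. The terms quadratic in $\partial\sigma$ show that every $q_y$ is totally geodesic. The remaining terms show that $\mathcal R$ is the image of a vector field on $N$, the same for all $y$.

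Let $T$ be the tangent space of $N$ at a point of $U$, regarded as a space of tensor fields on $Y$. It has constant pointwise inner products, and it is preserved by the pointwise curvature tensor of $\mathcal G$.

### 3.2 Algebraic closure

As is familiar from toroidal reductions [13], $\mathcal S$ is a solvable Lie group with a left-invariant metric. It is generated by triangular $GL(6)$ transformations, dilaton shifts, and shifts of the potentials. The only non-zero bracket among the latter is $[X_1,X_2]=\pm X_1\wedge X_2$.

Let $Z\in T$ be the universal direction with $\partial_Z\phi=s$ and $\partial_Zg=s'g$. Then $\mathrm{ad}\,Z$ vanishes on the metric and dilaton directions. It acts on $p$-form shifts as $-\alpha_p$, where
$$\alpha_1=\tfrac34s-\tfrac12s',\qquad\alpha_2=-\tfrac12s-s',\qquad\alpha_3=\alpha_1+\alpha_2 .$$
The map $\mathrm{ad}\,Z$ is symmetric, and $Z$ is orthogonal to all commutators. Koszul's formula therefore gives $\nabla_Z=0$ on left-invariant fields. For a $p$-form shift $X$ and any left-invariant $X'$ it follows that
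$$R(Z,X)X'=\alpha_p\nabla_XX',\qquad R(Z,X)Z=\alpha_p^2X .\tag{3.3}$$
For generic $Z$ the $\alpha_p^2$ are distinct and non-zero, so $T$ splits according to the type of field. Inner products with $Z$ show that $\partial_X\phi$ and $\mathrm{tr}\,h$ are constant. Hence
$$T=\mathbb R\,\partial_\phi\oplus V_s\oplus V_1\oplus V_2\oplus V_3 ,$$
where $V_s$ consists of symmetric tensors and $V_p$ of $p$-forms. These spaces do not change along the dilaton direction, since $\nabla_Z=0$.

By (3.3), $\nabla_XX'\in T$ whenever $X\in V_p$ and $X'\in T$. Koszul's formula expresses $\nabla_XX'$ through three operations: the action $h\cdot\psi$ of a symmetric tensor on a form as a derivation, the pairing $(\psi,\psi')_{mn}=\psi_{(m}{}^{p\dots}\psi'_{n)p\dots}$, and the bracket above with its adjoints. We obtain:

- **(S1)** $g\in V_s$, $J\in V_2$ and $\mathrm{Re}\,\Omega,\mathrm{Im}\,\Omega\in V_3$. Pointwise inner products within each space are constant.
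- **(S2)** $V_s\cdot V_p\subset V_p$, $\ (V_p,V_p)\subset V_s$, $\ V_1\wedge V_2\subset V_3$, $\ V_1\lrcorner V_3\subset V_2$, $\ V_2\lrcorner V_3\subset V_1$.

We resolve these rules into $SU(3)$ types, in the notation of appendix A. Pairing $\psi\in V_2$ with $J$, and then acting on $J$, isolates its $(1,1)$ part. The remainder is $v\lrcorner\mathrm{Re}\,\Omega$, and contracting it with $\Omega$ puts $v$ and $Jv$ in $V_1$. For $\psi\in V_3$ we have $J\lrcorner\psi\in V_1$, and the components along $\Omega$ are constant. What is left has the form $\mathrm{Re}\,\Phi_\mu$, where
$$\Phi_\mu=\mu^{ij}\,\bar\theta^i\wedge\Theta_j,\qquad\mu=\mu^T .$$
Pairing it with $\mathrm{Re}\,\Omega$, and then acting on $\Omega$, gives $\Phi_\mu\in V_3\otimes\mathbb C$.

Thus $V_1$ is a complex vector space. There is also a real space $\mathcal J$ of Hermitian matrices and a complex space $\mathcal W$ of symmetric matrices such that
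$$\begin{aligned}V_s&\cong\mathcal J\oplus\mathcal W,\qquad V_2=\mathcal J\cdot J\oplus V_1\lrcorner\mathrm{Re}\,\Omega,\\ V_3&=\langle\mathrm{Re}\,\Omega,\mathrm{Im}\,\Omega\rangle\oplus J\wedge V_1\oplus\mathrm{Re}\,\Phi_{\mathcal W}.\end{aligned}\tag{3.4}$$
In particular, every $SU(3)$-equivariant linear map preserves the system. We record four further properties.

**(a)** Acting twice on $J$ shows that $\mathcal J$ is closed under anticommutators. Its elements therefore have constant eigenvalues, and their spectral projectors lie in $\mathcal J$.

**(b)** The pairing $(\Phi_\mu,\Phi_\mu)$ is proportional to $(\mathrm{adj}\,\mu)_{ij}\,\theta^i\otimes\theta^j$. So $\mathcal W$ is closed under $\mu\mapsto\mu^\sharp=\overline{\mathrm{adj}\,\mu}$. The inner products of $\mu$ and $\mu^\sharp$ are constant, hence so are $\det\mu$ and the singular values of $\mu$. Diagonalising $\mu$ gives
$$(\mu+\mu^\sharp)^\sharp-\mu^\sharp-\mu^{\sharp\sharp}=|\mu|^2\mu-\mu\bar\mu\mu ,$$
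so $\mu\bar\mu\mu\in\mathcal W$. If the largest singular value of $\mu$ is simple, iterating this map and normalising shows that the corresponding rank-one part of $\mu$ lies in $\mathcal W$.

**(c)** If $\mathcal W\neq0$, then either it contains an element of rank one, or it is spanned by one element with three equal singular values. Indeed, $\mu^\sharp$ has rank one if $\mu$ has rank two, and any complex pencil contains a singular matrix. In the remaining case $\mathcal W=\mathbb C\mu$ with $\mu$ invertible, and $\mu^\sharp\propto\mu$.

**(d)** For $h\in\mathcal J$, the form $h\cdot\Phi_\mu$ has matrix $(\mathrm{tr}\,h)\mu+h\mu-\mu h^T$. Thus the antisymmetric matrix $h\mu-\mu h^T$ is dual, through $\Omega$, to an element of $V_1$.

### 3.3 Differential closure

We now show that

- **(S3)** $dV_3\subset\star V_2$ and $dV_2\subset V_3$.

Since $N$ is totally geodesic and $\mathcal R$ is tangent to it, $\nabla_X\mathcal R\in T$. For $X\in V_p$ the connection term already lies in $T$. Therefore the derivatives along $X$ of the left-invariant components of $\mathcal R$ lie in $T$. Only the fluxes vary in such a direction, and the variations of the internal fluxes follow from the Bianchi identities with one external leg. We use the Einstein, dilaton and $F$ equations of appendix A.

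Let $\psi\in V_3$. The only internal variation is $\delta G=\pm d\psi$. The dilaton equation shows that $\delta(G^2)$ is constant on $Y$, where $G^2$ includes the external components. The Einstein equation then gives $(J\wedge J,d\psi)\in V_s$, because $k_4\neq0$. The $F$ equation gives $\mathrm{Re}(k_3\Omega)\lrcorner\,d\psi\in V_1$. These two expressions determine the $(2,2)$ and $(3,1)$ parts of $d\psi$ respectively, so $d\psi\in\star V_2$.

Apply this to $\psi=J\wedge v$ with $v\in V_1$. By (2.1) and (3.4), $J\wedge dv\in\star V_2$, and hence $dv\in V_2$. The exact form $dv\wedge J^2$ is then a constant multiple of the volume form, so it vanishes. Since $V_1$ is $J$-invariant,
$$dV_1\subset V_2,\qquad d\star V_1=0 .\tag{3.5}$$

Now let $\psi\in V_2$. Up to signs, $\delta F=m\psi$, $\delta H=d\psi$ and $\delta G=\psi\wedge F$. The terms algebraic in $\psi$ lie in $T$ by (3.4).

The traceless Einstein equation puts the traceless part of $(\mathrm{Re}(k_3\Omega),d\psi)$ in $V_s$. So the primitive $(2,1)+(1,2)$ part of $d\psi$ lies in $V_3$. The $F$ equation contains $m\,e^{3\phi/2}d^\dagger\psi$ and $k_4e^{\phi/2}\,d\psi\lrcorner J^2$. Varying the dilaton separates the two, so the $J\wedge v$ part of $d\psi$ lies in $V_3$. Finally, $\psi\wedge\Omega\in\star V_1\otimes\mathbb C$ is closed by (3.5). Hence $d\psi\wedge\Omega=-\psi\wedge d\Omega$ is a constant multiple of the volume form. This proves (S3).

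### 3.4 Vectors and two-forms

Let $\mathcal F$ and $\mathcal H$ now be arbitrary, with $D\sigma=0$. The terms they add to (3.2) must lie in $T$. We polarise these terms with a universal field strength.

- With a universal $F_{\mu\nu}$, the dilaton, $F$ and $H$ equations show that $F_{\mu\nu}$ is $y$-independent, that $\mathcal F^I_{\mu\nu}K_I$ takes values in $V_1$, and that $G_{\mu\nu mn}$ takes values in $V_2$.
- With a universal $G_{\mu\nu mn}\propto J_{mn}$, the $G$ equation then shows that $H_{\mu\nu m}$ takes values in $V_1$.
- With a universal $H_{\mu\nu\rho}$, the dilaton and $F$ equations show that $H_{\mu\nu\rho}$ is $y$-independent and that $G_{\mu\nu\rho m}$ takes values in $V_1$.

Call a system obeying (S1)–(S3) *closed*. Call it *universal* if $V_1=0$, $\mathcal J=\mathbb R1$ and $\mathcal W=0$. In the universal case $\dim N=\dim U$, so $N=U$ because $U$ is complete. By the above, all components of the uplift are then universal. Theorem 1 therefore follows from the next statement.

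> **Theorem 2.** If $Y$ carries a closed system that is not universal, then $Y$ is NK and its universal cover is the homogeneous $\mathbb{CP}^3$, $\mathbb F^{1,2}$ or $S^3\times S^3$. On the first two, the system is parallel for the canonical connection, and hence left-invariant.

## 4. Classification of closed systems

In both cases $\pi_1(Y)$ is finite, so we may assume that $Y$ is simply connected. From now on wedge symbols are omitted. Labels (B1)–(B5) refer to appendix B.

### 4.1 A complex line in the tangent bundle

Let $TY=L\oplus E$, where $L$ is a complex line with coframe $\theta^0$ and $E$ has coframe $\theta^a$, $a=1,2$. Write the canonical connection as
$$\kappa^a{}_0=p_a\theta^0+\eta_a\bar\theta^0+q_{ab}\theta^b+N_{ab}\bar\theta^b,\qquad\kappa^0{}_0=r_i\theta^i-\bar r_i\bar\theta^i ,$$
with $N_{ab}=n_{ab}+z\epsilon_{ab}$ and $n$ symmetric. Set $J_L=\frac i2\theta^0\bar\theta^0$ and $\Phi_L=\bar\theta^0\theta^1\theta^2$. The structure equations (A.1) give
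$$\begin{aligned}d\theta^0={}&(\bar\eta_a+r_a)\theta^0\theta^a-2\bar z\,\theta^1\theta^2+\lambda\bar\theta^1\bar\theta^2\\&+\bar r_i\bar\theta^i\theta^0+\bar p_a\bar\theta^0\theta^a+\bar q_{ab}\bar\theta^b\theta^a,\end{aligned}\tag{4.1}$$
$$dJ_L=w\,\mathrm{Re}\,\Omega+\Big[\tfrac i2\big(\bar\eta_a\theta^0\theta^a\bar\theta^0-2\bar z\,\Phi_L-q_{ab}\theta^0\theta^b\bar\theta^a\big)+\text{c.c.}\Big],\tag{4.2}$$
$$\begin{aligned}d\Phi_L={}&\big[(2r_0+\mathrm{tr}\,q)\theta^0\bar\theta^0+p_a\theta^0\bar\theta^a+(2\bar r_a+\eta_a)\bar\theta^0\bar\theta^a-2z\,\bar\theta^1\bar\theta^2\big]\theta^1\theta^2\\&+\bar\theta^0\bar\theta^b\theta^0(N_{1b}\theta^2-N_{2b}\theta^1).\end{aligned}\tag{4.3}$$

Suppose that $\theta^0$ is globally defined. For any two-form $\psi$, Stokes' theorem gives
$$\int d\theta^0d\bar\theta^0\,\psi=\int\theta^0d\bar\theta^0\,d\psi .\tag{4.4}$$
Take $\psi=J$. The right-hand integrand is $12w^2\,\mathrm{vol}$, and the left-hand one follows from (A.2). Denoting averages over $Y$ by $\langle\cdot\rangle$, we find
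$$\Big\langle4|z|^2+\sum_a\big(|\bar\eta_a+r_a|^2-|r_a|^2\big)+|r_0+\mathrm{tr}\,q|^2-|r_0|^2-|p|^2-|q|^2\Big\rangle=2w^2 .\tag{4.5}$$

### 4.2 Twistor spaces

**Proposition 1.** *If $dJ_L=w\,\mathrm{Re}\,\Omega$, then $w=1$, the line $L$ is parallel, and $Y$ is $\mathbb{CP}^3$ or $\mathbb F^{1,2}$.*

*Proof.* If $w=0$, then $J-2J_L$ is a closed fundamental two-form for $g$. By (B4) it is parallel, which contradicts the holonomy being $SU(3)$. So $w=1$.

By (4.2) we have $\eta=q=z=0$, and hence
$$d\theta^a=-\kappa^a{}_b\theta^b+M_{ab}\bar\theta^b,\qquad M=n\,\theta^0-\lambda\epsilon\,\bar\theta^0 .$$
The equations $\theta^a=0$ therefore define a foliation by surfaces. Let $F_E$ be the curvature of $\kappa_E=(\kappa^a{}_b)$. On a leaf, $d^2\theta^a=0$ gives
$$F_E=-M\bar M=-(n\bar n+1)\theta^0\bar\theta^0,\qquad dM+\kappa_EM+M\bar\kappa_E=0 .$$
The trace of the first equation gives $d\kappa^0{}_0=(|n|^2+2)\theta^0\bar\theta^0$. The symmetric part of the second says that $n$ is a holomorphic section of $\mathrm{Sym}^2E\otimes L^*$ along the leaf. Bochner's formula on the leaf therefore reads
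$$\nabla_0\nabla_{\bar0}|n|^2=|\nabla_0n|^2+2\,\mathrm{tr}\big[(n\bar n)^2\big]+(|n|^2+4)|n|^2 .$$
Evaluating this at a maximum of $|n|^2$ on $Y$ gives $n=0$.

The $\theta^0\bar\theta^1\bar\theta^2$ component of $d^2\theta^a=0$ is now $\lambda p_a=0$. Thus $\kappa^a{}_0=0$, and (B2) applies. ∎

### 4.3 Distinguished lines

Call $L$ *distinguished* if it has a global unit coframe $\theta^0=e^5+ie^6$ such that
$$J_L\in V_2,\qquad\Phi_L\in V_3\otimes\mathbb C,\qquad V_1\subset\langle e^5,e^6\rangle .$$
Forms with legs only along $E$ will be called horizontal.

**Proposition 2.** *If there is a distinguished line, then $Y$ is the homogeneous NK $S^3\times S^3$.*

*Proof.* **Step 1: $d\theta^0$ is horizontal and $\mathrm{tr}\,q=0$.** By (d), every element of $\mathcal J$ preserves $L$. So the forms in $\star V_2$ have either zero or two legs along $L$. Then (4.3) gives $p=0$ and $\eta_a=-2\bar r_a$. The horizontal part of $J\lrcorner dJ_L\in V_1$ must vanish, so $\eta_a=r_a=0$. Hence
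$$d\theta^0=\bar r_0\bar\theta^0\theta^0+f,$$
with $f$ horizontal. The coefficient $z$ is constant, by (4.2) and (S1).

If $V_1=0$, then (4.2) gives $\mathrm{tr}\,q=0$, and the $(3,1)$ part of (4.3) gives $r_0=0$.

If $V_1\neq0$, then (3.5) shows that $r_0$ is constant and that $r_0+\mathrm{tr}\,q=0$. Suppose $r_0\neq0$. The identities $\int(d\theta^0)^3=\int(d\theta^0)^2d\bar\theta^0=0$ then imply $\int J_Lf\bar f=0$, that is,
$$\big\langle4|z|^2+w^2+|r_0|^2-|q|^2\big\rangle=0 .$$
Subtracting (4.5) gives $3w^2+2|r_0|^2=0$, a contradiction.

**Step 2: the transverse structure.** Write $\theta^1\theta^2=j_1+ij_2$ and $J=e^5e^6+j_3$. Define a pairing of signature $(3,3)$ on horizontal two-forms by $\psi\psi'=(\psi\cdot\psi')\,j_3j_3$. The $j_i$ are orthonormal for it. After a constant rotation of $\theta^0$, compensated in $\theta^1\theta^2$, we have $-2\bar z=ic$ with $c\geq0$. Then (4.1) becomes
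$$de^5=f^5=-(c+w)j_2+\nu_5,\qquad de^6=f^6=(c-w)j_1+\nu_6 ,$$
with $\nu_5,\nu_6$ anti-self-dual.

In the rest of this proof, $a,b\in\{5,6\}$. The vector fields dual to $e^a$ commute because $\eta=0$, and they preserve $E$. Let $\mathcal L_a$ be the corresponding Lie derivatives. On horizontal forms $d=d_H+e^a\mathcal L_a$, and $d_H$ commutes with $\mathcal L_a$. The equations $d^2e^a=0$ and (2.1) give
$$\mathcal L_bf^a=0,\qquad d_Hf^a=d_Hj_i=0,$$
$$t_5:=\mathcal L_5j_3=f^6+3wj_1,\qquad t_6:=\mathcal L_6j_3=-f^5-3wj_2 .$$
Since $t_a\cdot j_3=0$, the $\mathcal L_a$ preserve the pairing. Differentiating $j_3\cdot f^b=0$ gives $t_a\cdot f^b=0$, which reads
$$\begin{gathered}-\nu_5\cdot\nu_5=(c+w)(c-2w),\qquad-\nu_6\cdot\nu_6=(c-w)(c+2w),\\ \nu_5\cdot\nu_6=0 .\end{gathered}\tag{4.6}$$

Suppose $w=0$. If $c=0$, then $e^5$ is closed and nowhere zero, which is impossible on a compact simply connected manifold. If $c>0$, then $j_i,\nu_5,\nu_6$ trivialise $\Lambda^2E$. As $Y$ is simply connected, $TY$ is then trivial, contrary to (B1). So $w=1$, and (4.6) gives $c\geq2$.

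**Step 3: $c=2$.** The unit one-form $e^6$ is co-closed, and $|de^6|^2=2(1+4)=10$. The integrated Bochner formula gives
$$\int|\nabla_{(m}e^6_{n)}|^2=\int\big(\tfrac12|de^6|^2-5\big)=0 .$$
So $e^6$ is a unit Killing field, and (B3) applies.

**Step 4: $c>2$.** Let $\nu$ be a unit anti-self-dual form orthogonal to $\nu_5$ and $\nu_6$. The forms $j_3,t_a,f^a,\nu$ are a basis with constant pairings, and
$$\gamma_{ab}:=t_a\cdot t_b=\mathrm{diag}\big(3(c+2),\,-3(c-2)\big).$$
The form $\mathcal L_at_b$ is symmetric in $a,b$. Differentiating the constant pairings shows that it is orthogonal to $t_5,t_6,f^5,f^6$, and that
$$\mathcal L_at_b=-\gamma_{ab}j_3+\ell_{ab}\nu$$
for some functions $\ell_{ab}$. Since $\mathcal L_5$ and $\mathcal L_6$ commute, $\mathcal L_5t_5\cdot\mathcal L_6t_6=\mathcal L_6t_5\cdot\mathcal L_5t_6$. Thus $\det\ell=\det\gamma$, a non-zero constant.

Write $d_H\nu=\zeta\nu$ for a horizontal one-form $\zeta$. From $d_H(\ell_{ab}\nu)=0$ we get $d_H\ell_{ab}=-\ell_{ab}\zeta$. The constancy of $\det\ell$ forces $\zeta=0$. Then $d\ell_{ab}$ is a combination of $e^5$ and $e^6$. It vanishes, because $d^2\ell_{ab}=0$ and the $f^a$ are pointwise independent.

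All six basis forms are therefore $d_H$-closed, and the $\mathcal L_a$ act on them by constant matrices. Choose a global horizontal coframe $\xi^1,\dots,\xi^4$ in which they have constant components. The $\mathcal L_a$ act on this coframe by constant matrices as well.

Moreover, $d_H(\xi\xi')=0$ for all constant combinations $\xi,\xi'$, that is, $(d_H\xi)\xi'=(d_H\xi')\xi$. Multiplying by $\xi$ and varying $\xi'$ gives $(d_H\xi)\xi=0$. Polarising this gives $(d_H\xi)\xi'=-(d_H\xi')\xi$. Hence $d_H\xi=0$.

The coframe $(\xi^i,e^a)$ thus has constant structure functions. So $Y$ is a Lie group with a left-invariant NK structure, and (B5) identifies it as $S^3\times S^3$. ∎

The transverse structure used here is close to that of [16], where the existence of a Killing field is an assumption.

### 4.4 $SO(3)$-structures

**Proposition 3.** *If $\mu\in\mathcal W$ has three equal non-zero singular values and $d\Phi_\mu=0$, then $Y$ is the homogeneous NK $S^3\times S^3$.*

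*Proof.* Normalise $\det\mu=1$. The frames in which $\mu=1$ form an $SO(3)$-structure. Write $\kappa=\omega+i\tau$, with $\omega$ real antisymmetric and $\tau_{ij}=S_{ijk}\theta^k+\text{c.c.}$ real symmetric and traceless. The torsion terms drop out of $d\Phi_\mu$, leaving
$$0=d\Phi_\mu=2i\,\tau_{ij}\bar\theta^i\Theta_j .$$
The $(2,2)$ and $(3,1)$ parts of this equation say that $S$ is totally symmetric and traceless.

Choose a constant $\vartheta$ such that $\lambda'=\lambda e^{3i\vartheta}$ is real, and put $e^{i\vartheta}\theta^i=u^i+iv^i$. Then $\tau_{ij}=Q'_{ijk}u^k+Q_{ijk}v^k$, where $Q=-2\,\mathrm{Im}(e^{-i\vartheta}S)$. Define $\Xi_{ik}=\epsilon_{ijk}u^j$ and $\mathsf Q_{ik}=Q_{ijk}u^j$. The imaginary part of (A.1) is
$$dv=-(\omega+\lambda'\Xi-\mathsf Q)\,v .$$
So $v=0$ defines a foliation, and the connection in brackets is flat on each leaf.

The real part of (A.1) shows that the Levi-Civita connection of a leaf is $\omega-\frac12\lambda'\Xi$. Let $\hat R$ be its curvature, and let $D$ be the connection $\omega+\lambda'\Xi$. The antisymmetric and symmetric parts of the flatness condition are
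$$\hat R+\tfrac94w^2\,\Xi\Xi+\mathsf Q\mathsf Q=0,\qquad D\mathsf Q=0 .$$
With $(Q_j)_{ik}=Q_{ijk}$, the first equation gives
$$\widehat{\mathrm{Ric}}_{jk}=\tfrac92w^2\delta_{jk}+\mathrm{tr}(Q_jQ_k).$$
Contracting the second, and using that $Q$ is symmetric and traceless, gives $D^\dagger\mathsf Q=0$. The curvature of $D$ is $-\mathsf Q\mathsf Q$. The Weitzenböck formula on the leaf therefore yields
$$\tfrac12\hat\nabla^2|Q|^2=|DQ|^2+\widehat{\mathrm{Ric}}_{jk}\,\mathrm{tr}(Q_jQ_k)+\sum_{j,k}\big|[Q_j,Q_k]\big|^2\ \geq\ \tfrac13|Q|^4 .$$
This is the mechanism of the classical estimates of Calabi and of Eells and Sampson [19]. At a maximum of $|Q|^2$ on $Y$ it gives $Q=0$. Repeating the argument with $\vartheta+\pi/3$ gives $S=0$.

The canonical connection thus has holonomy in $SO(3)$, which excludes $w=0$. For $w=1$ its torsion is parallel. Each covariant derivative $R'$ of its curvature is therefore $\mathfrak{so}(3)$-valued and obeys the torsion-free first Bianchi identity.

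Now $R'$ preserves the two real three-planes dual to $u$ and $v$, and acts in the same way on both. The Bianchi identity gives $R'(X,X')=0$ when $X,X'$ lie in the same plane. Pair symmetry gives the same result when they lie in different planes. So the curvature is parallel, and $Y$ is homogeneous by the Ambrose-Singer theorem [20]. It has a rank-three subbundle, so its Euler number vanishes, and (B5) applies. ∎

### 4.5 Proof of Theorem 2

We distinguish three cases.

**(i) $V_1\neq0$.** If $\dim_{\mathbb C}V_1=1$, then $V_1$ spans a distinguished line, since $v\otimes v\in V_s$ for $v\in V_1$.

Otherwise, $(v\lrcorner\mathrm{Re}\,\Omega)\lrcorner(J\wedge v')\in V_1$ supplies a third complex direction. So $V_1$ contains a global orthonormal coframe. The forms $v\lrcorner(J\wedge v')$ show that $V_2=\Lambda^2V_1$, and by (3.5) the structure functions are constant. The CY case is excluded by (B1). In the NK case $Y=S^3\times S^3$ by (B5).

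**(ii) $V_1=0$ and $\mathcal J\neq\mathbb R1$.** By (a), $\mathcal J$ contains the projector $P$ onto some complex line $L$. Since $dJ_L\in V_3$, equation (4.2) gives $\eta=\mathrm{tr}\,q=0$. Its $(2,1)$ part is $\Phi_\mu$, with
$$\mu=-\tfrac i2\,(2\bar z\oplus q\epsilon)\in\mathcal W .$$
By (b), $|z|$ and the singular values of $q$ are constant. If $\mu=0$, Proposition 1 applies. Otherwise we show that there is a distinguished line.

*Suppose $z\neq0$.* Requiring $z>0$ fixes $\theta^0$ up to sign, so $\theta^0$ can be chosen globally. Then (4.5) reads
$$4|z|^2=2w^2+|q|^2+\langle|p|^2\rangle .$$
If $2|z|$ exceeds both singular values of $q$, then $L$ is distinguished by (b). If not, then $w=0$ and $q$ has rank one. In that case $\mu$ trivialises $TY$, contrary to (B1).

*Suppose $z=0$ and $q$ has rank two.* Then $\mu^\sharp$ has rank one and lies along $L$, so $L$ is distinguished.

*Suppose $z=0$ and $q$ has rank one.* Then $\mu$ has rank one and lies along a line $L'\subset E$. If the projector $P'$ onto $L'$ lies in $\mathcal J$, then $L'$ is distinguished. Assume that it does not.

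We first claim that $\mathcal J=\langle1,P\rangle$. By (d), any $h\in\mathcal J$ preserves $L'$. After subtracting a constant, it vanishes on $L'$. Unless $h\propto P$, the kernel of $h+tP$ is exactly $L'$ for generic $t$. This would put $P'$ in $\mathcal J$, which proves the claim.

Now relabel the frame so that $\theta^0$ belongs to $L'$ and $\theta^1$ to $L$, and apply the notation of section 4.1 to $L'$. The form $\theta^0$ is global, and
$$\star V_2=\langle J_0J_2,\ J_0J_1+J_1J_2\rangle .$$
From (4.3) we obtain
$$p=0,\qquad\eta_a=-2\bar r_a,\qquad\mathrm{tr}\,q=-2r_0,\qquad N_{12}=2N_{21}=4z .$$
Apply (4.2) to the line of $\theta^1$, using $\kappa^0{}_1=-\overline{\kappa^1{}_0}$. This gives $q_{11}=0$ and
$$dJ_1=w\,\mathrm{Re}\,\Omega+(2i\bar z\,\Phi_{L'}+\text{c.c.}),$$
where the new $z$ is non-zero because $\mu\neq0$. Equation (4.5), and equation (4.4) with $\psi=J_1$, become
$$4|z|^2=2w^2+\langle|q|^2\rangle,\qquad 8|z|^2=w^2+4\langle|r_0|^2\rangle .$$
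Since $|q|^2\geq|q_{22}|^2=4|r_0|^2$, these force $w=r_0=z=0$, a contradiction.

**(iii) $V_1=0$, $\mathcal J=\mathbb R1$ and $\mathcal W\neq0$.** Each $d\Phi_\mu$ is a multiple of $J^2$. It also satisfies $d\Phi_\mu\,J=0$, because $\Phi_\mu J=\Phi_\mu\,dJ=0$. So $d\Phi_\mu=0$. By (c), either Proposition 3 applies, or there is a closed $\Phi_L$ with $\theta^0$ global.

In the second case, (4.3) gives $p=N=0$, $\eta_a=-2\bar r_a$ and $\mathrm{tr}\,q=-2r_0$. Then (4.5) reads $-\langle|q|^2\rangle=2w^2$, so $w=q=r_0=0$. Equation (4.1) becomes
$$d\theta^0=u\,\theta^0,\qquad u=r_a\theta^a+\bar r_a\bar\theta^a .$$
As $u$ is real and $du\,\theta^0=0$, the form $du$ is proportional to $J_L$. Its component along $L$ is $2\sum_a|r_a|^2(\bar\theta^0\theta^0+\theta^0\bar\theta^0)=0$. Hence $u=d\varphi$ for some function $\varphi$. Then $e^{-\varphi}e^5$ is closed and nowhere zero, which is impossible.

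This proves the first assertion of Theorem 2.

On $\mathbb{CP}^3$ and $\mathbb F^{1,2}$ the Euler number is non-zero, so there is no real subbundle of odd rank. Hence $V_1=0$, and $\mathcal W=0$ by (c). Proposition 1 then shows that every rank-one projector in $\mathcal J$ is parallel. These projectors, together with $1$, span $\mathcal J$. The holonomy of the canonical connection on these cosets is the isotropy group, so parallel tensors are left-invariant. ∎

## 5. Discussion

Within the class of section 2, the universal NK truncation of [1] is maximal on the round $S^6$ and on every compact NK six-manifold that is not locally homogeneous. The proof uses no symmetry of $Y$, so it also covers examples yet to be constructed. On the manifolds of [11], neither the Kaluza-Klein gauge fields of $SU(2)\times SU(2)$ nor the Betti multiplet of the inhomogeneous $S^3\times S^3$ can be added. This remains true if any finite number of massive modes is added with them.

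On $\mathbb{CP}^3$ the space $\mathcal J$ has dimension at most two, and on $\mathbb F^{1,2}$ at most three. These are the numbers of vector multiplets in [5], so the truncations of that paper are maximal too. In all cases an enlargement exists only on a manifold where the construction of [7] already provides one, although no $G$-structure was assumed.

For CY manifolds, the theorem answers the question left open in section 3 of [1] whenever that ansatz contains the universal one with $b_0c_0\neq0$ and vanishing condensates. For $h^{2,1}\geq1$ it is not a CT, and no completion of the form (2.3)–(2.4) by finitely many fields makes it one.

The result has the following limits. We have not treated condensates, or CY backgrounds with $b_0c_0=0$, where the argument of section 3.3 is not available. Uplifts with additional derivatives are not covered, nor are those in which $\star D\sigma$ appears and cannot be traded for an independent two-form. Finally, the theorem concerns extensions of the universal sector. It does not constrain CT's that omit part of that sector, such as the $\mathcal N=8$ truncation on the round $S^6$ [21].

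## A. Conventions and the 10d theory

We use local unitary coframes $\theta^i$, $i=0,1,2$, with
$$J_i=\tfrac i2\theta^i\wedge\bar\theta^i\ \ (\text{no sum}),\qquad J=\sum_iJ_i,\qquad\Omega=\theta^0\wedge\theta^1\wedge\theta^2,\qquad\Theta_i=\tfrac12\epsilon_{ijk}\theta^j\wedge\theta^k ,$$
and $\mathrm{vol}=J^3/6$. The canonical $SU(3)$ connection $\kappa$ has parallel torsion and obeys
$$d\theta^i=-\kappa^i{}_j\wedge\theta^j+\lambda\bar\Theta_i,\qquad\lambda=-iw .\tag{A.1}$$

Let $\zeta$ be a complex two-form with $(1,1)$ part $\zeta_{ij}\bar\theta^i\wedge\theta^j$. Then
$$\zeta\wedge\bar\zeta\wedge J=4\Big(\|\zeta^{2,0}\|^2+\|\zeta^{0,2}\|^2+\Big|\sum_i\zeta_{ii}\Big|^2-\sum_{i,j}|\zeta_{ij}|^2\Big)\mathrm{vol}.\tag{A.2}$$
Here $\|\cdot\|^2$ is the sum of the squared moduli of the coefficients of $\theta^i\wedge\theta^j$, or of $\bar\theta^i\wedge\bar\theta^j$, with $i<j$. With $J_k$ in place of $J$, the same formula holds after dropping all components that carry the index $k$.

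The bosonic IIA equations, in the normalisation of [1], are
$$\begin{aligned}R_{MN}={}&\tfrac12\partial_M\phi\,\partial_N\phi+\tfrac12e^{3\phi/2}F^2_{MN}+\tfrac14e^{-\phi}H^2_{MN}+\tfrac1{12}e^{\phi/2}G^2_{MN}\\&+g_{MN}\big(\tfrac1{16}m^2e^{5\phi/2}-\tfrac1{32}e^{3\phi/2}F^2-\tfrac1{48}e^{-\phi}H^2-\tfrac1{128}e^{\phi/2}G^2\big),\\ \nabla^2\phi={}&\tfrac38e^{3\phi/2}F^2-\tfrac1{12}e^{-\phi}H^2+\tfrac1{96}e^{\phi/2}G^2+\tfrac54m^2e^{5\phi/2},\\0={}&d(e^{3\phi/2}\star F)+e^{\phi/2}H\wedge\star G,\\0={}&d(e^{-\phi}\star H)+e^{\phi/2}F\wedge\star G-\tfrac12G\wedge G+m\,e^{3\phi/2}\star F,\\0={}&d(e^{\phi/2}\star G)-H\wedge G .\end{aligned}$$
The Bianchi identities are $dF=mH$, $dH=0$ and $dG=H\wedge F$. The signs in the form equations depend on conventions, and section 3 does not rely on them.

## B. Quoted results

- **(B1)** A compact Ricci-flat Kähler manifold with vanishing real second Chern class is flat [18]. In particular, a CY threefold with holonomy $SU(3)$ does not have trivial tangent bundle.
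- **(B2)** A complete strict NK six-manifold whose canonical connection preserves a complex line is the homogeneous $\mathbb{CP}^3$ or $\mathbb F^{1,2}$ [15].
- **(B3)** A complete strict NK six-manifold with a unit Killing field is, up to a finite cover, the homogeneous $S^3\times S^3$ [16].
- **(B4)** A compact almost Kähler Einstein manifold with non-negative scalar curvature is Kähler [17].
- **(B5)** The simply connected homogeneous strict NK six-manifolds are $S^6$, $\mathbb{CP}^3$, $\mathbb F^{1,2}$ and $S^3\times S^3$ [14]. Only the last has vanishing Euler number.
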